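\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbf{Sp}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}

\begin{document}

\begin{center}
{\LARGE\bf Closed orbits for generic potentials: a short proof.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.6cm}
\textit{Résumé :} Nous donnons une preuve courte et autonome d'un théorème de Bernard : après ajout d'un potentiel générique, les orbites périodiques d'énergie donnée d'un hamiltonien convexe ont des multiplicateurs simples, dont aucun n'est une racine de l'unité.

\textit{Abstract :} We give a short and self-contained proof of a theorem of Bernard: after adding a generic potential, the periodic orbits of given energy of a convex Hamiltonian have simple multipliers, none of which is a root of unity.

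\vspace{.6cm}

Closed orbits of a given energy are generically non-degenerate among Hamiltonian flows \cite{Ro} and among geodesic flows \cite{An}. Following Mañé, one can fix a convex Hamiltonian and ask whether perturbations by potentials are enough to reach this conclusion. The question was studied by Oliveira \cite{Ol} on surfaces and by Rifford and Ruggiero \cite{RR} in all dimensions, see also \cite{AB}. As observed in \cite{AB2}, their arguments need an arc of the projected orbit which is traversed only once, and the librations of a mechanical system have no such arc. The full result is due to Bernard \cite{Be}; a recent application is given in \cite{Ra}.

Bernard's proof separates three kinds of orbits. Those having an arc traversed once are covered by the control theoretic perturbation lemma of \cite{RR,AB}. The others are shown to be round trips, which may be reversible or not. The reversible ones are treated with the same lemma, combined with a study of transverse chords and of reversible symplectic matrices. The non-reversible ones are removed by means of a rigidity result for pairs of linear systems.

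The proof below treats all orbits together and uses none of these results. Beyond basic facts on differential equations, it only needs Sard's theorem. It rests on two observations.

First, the return map of an orbit is analytic along each line of potentials preserving this orbit. So it is enough to find one potential, as large as we wish, which gives it a good spectrum. We use strong kicks placed all along the orbit. At leading order their effects multiply, so that several passages at the same point cannot cancel each other. Arguing by analyticity from one distant example is familiar in spectral geometry, see \cite{HJ}, and strong kicks are a form of the anti-integrable limit of Aubry and Abramovici \cite{AA}. In billiards the curvatures of the boundary act as kicks, and the polynomial dependence of the return map on them was used by Petkov and Stojanov \cite{PS}.

Second, to deduce a generic statement we need equations whose solutions are locally unique. The usual transversality argument fails for the periodicity equation, because a Jacobi field which pulls two superposed branches apart may be invisible to potentials at first order. We exclude these fields by adding the equation that the branches stay tangent at one point. Equations expressing the coincidence of branches appear, for another purpose, in \cite[Section 8]{Be}. The way we arrange the Baire argument, without induction on periods, follows \cite{AB2,Be}.

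\section{Introduction}

Let $M$ be a smooth manifold of dimension $d+1$, not necessarily compact. A smooth Hamiltonian $H:T^*M\to\R$ is \emph{convex} if $\partial^2_{pp}H$ is everywhere positive definite. Potentials are the elements of the separable Fréchet space $C^\infty(M)$, and a property is \emph{generic} if it holds outside a countable union of nowhere dense sets. We write $V_H$ for the Hamiltonian vector field, $\omega$ for the symplectic form, with $\omega(V_H,\cdot)=dH$, and $\varphi(t,x,u)$ for the possibly incomplete flow of $H+u$.

By a \emph{periodic orbit} we mean a non-constant solution $\theta(t)=(Q(t),P(t))$ together with a period $T>0$, which need not be minimal. Along an orbit of $H$, the linearized flow induces symplectic maps $\Phi_t^{t'}:W_t\to W_{t'}$ between the $2d$-dimensional spaces
$$W_t=\ker dH_{\theta(t)}/\R\dot\theta(t).$$
The map $\Phi_0^T$ is conjugate to the differential of the Poincaré map within the energy level. It is the restricted linearized return map, \emph{return map} for short. Let $\Upsilon\subset\Sp(2d)$ be the set of matrices which have a multiple eigenvalue, or a root of unity as an eigenvalue. It is the union of the zero sets of the functions
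$$D_n(L)=\operatorname{disc}\big(\det(\lambda I-L)\big)\cdot\det(L^n-I),\qquad n\geq1,$$
which are polynomials in the coefficients of the characteristic polynomial of $L$. We prove the main theorem of \cite{Be}:

\begin{thm}\label{main}
Let $H$ be a smooth convex Hamiltonian. For generic $u\in C^\infty(M)$, the level $\{H+u=0\}$ is regular and none of its periodic orbits has its return map in $\Upsilon$.
\end{thm}

As in \cite{AB2}, a potential $v$ is called \emph{admissible} for $\theta$ if $v$ and $dv$ vanish at each point of $Q(\R)$. Then $\theta$ is also an orbit of $H+v$, with the same energy and the same spaces $W_t$. We denote by $\Phi(v)$ its return map for $H+v$. The first observation, proved in Section \ref{sec-large}, is:

\begin{prop}\label{prop-large}
Each periodic orbit of a convex Hamiltonian has an admissible potential $v$ such that $\Phi(sv)\in\Upsilon$ for at most countably many $s\in\R$.
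\end{prop}

To state the second one, we call \emph{smooth family} a map $F(z,u)$ from an open subset of $\R^a\times C^\infty(M)$ to $\R^b$ such that the maps $(z,s)\mapsto F(z,u+sv)$ are smooth, and such that $F$, $\partial_zF$ and each directional derivative $\partial_uF\cdot v$ are continuous in $(z,u)$. Read in charts, the flow $\varphi$ is a smooth family. We prove in Section \ref{sec-eq}:

\begin{prop}\label{prop-eq}
There is a countable collection of smooth families $F(z,u)$, whose unknown $z$ consists of a point $x\in T^*M$ read in a chart, a time $T>0$, and auxiliary variables, with the following properties.
\begin{enumerate}
\item If $F(z,u)=0$, then the $(H+u)$-orbit of $x$ is a periodic orbit of period $T$ and energy zero, and $F(z,u+v)=0$ for each $v$ admissible for this orbit.
\item For generic $u$, each periodic orbit of $H+u$ of energy zero comes, up to a time shift, from a zero of one of the maps $F(\cdot,u)$ at which $\partial_zF$ is injective.
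\end{enumerate}
\end{prop}

These systems have more equations than unknowns. We handle them with the following consequence of Sard's theorem, proved in the Appendix.

\begin{lem}\label{lem-sard}
Let $F$ be a smooth family. For generic $u$, at each zero of $F(\cdot,u)$, the image of $\partial_zF$ contains $\partial_uF\cdot v$ for all $v\in C^\infty(M)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{lem-sard}, applied to $(H+u)(x)$ in countably many charts with $v=1$, shows that the zero level is generically regular.

Let $F$ be one of the families of Proposition \ref{prop-eq}. By the mean value inequality, each zero at which $\partial_zF$ is injective has a neighborhood $K\times U$, with $K$ a compact ball and $U$ open, such that $F(\cdot,u)$ is injective on $K$ for each $u\in U$. By separability, countably many such neighborhoods cover these zeros. It is thus enough to prove, for fixed $F,K,U$ and $n$, that the following set is nowhere dense:
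$$B=\{u\in U:\ F(\cdot,u)\text{ has a zero in $K$ whose return map satisfies }D_n=0\}.$$

The characteristic polynomial of the return map is that of $\partial_x\varphi(T,x,u)$ divided by $(\lambda-1)^2$, so it is continuous on $F^{-1}(0)$. As $K$ is compact, $B$ is closed in $U$. Now let $u\in B$, let $z\in K$ be the corresponding zero, and let $v$ be given by Proposition \ref{prop-large} for the associated orbit of $H+u$. For small $s$, the point $z$ is a zero of $F(\cdot,u+sv)$, hence the only one in $K$. So $u+sv\notin B$ for some arbitrarily small $s$, and $B$ has empty interior.
\end{proof}

\section{Plain points}\label{sec-plain}

We describe the projection $C=Q(\R)$ of a periodic orbit of a convex Hamiltonian $H$. As in \cite[Section 3]{Be}, we note that if $\dot Q(t)=0$, then $\dot P(t)\neq0$, and so
\begin{equation}\label{eq-acc}
\ddot Q(t)=\partial^2_{pp}H(\theta(t))\,\dot P(t)\neq0.
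\end{equation}
Hence $\dot Q$ has finitely many zeros in $\R/T\Z$, and each point $q\in C$ has finitely many preimages in $\R/T\Z$, which we call the \emph{passages} at $q$.

\begin{defn}
A point $q\in C$ is \emph{plain} if $\dot Q\neq 0$ at all passages at $q$, and if $C$ is a one-dimensional submanifold near $q$. A time $t$ is plain if $Q(t)$ is.
\end{defn}

\begin{lem}\label{lem-plain}
The set of plain times is open and dense.
\end{lem}

\begin{proof}
Openness is clear. Only finitely many times in $\R/T\Z$ are sent to a critical value of $Q$. Let $I$ be an open interval avoiding them. Among the points of $Q(I)$, choose one, $q$, with the smallest number $m$ of passages. Call these $t_1,\dots,t_m$, with $t_1\in I$, and take disjoint open intervals $I_j\ni t_j$ embedded by $Q$.

For $t$ in a small open interval $I'\subset I\cap I_1$ around $t_1$, all passages at $Q(t)$ lie in $\bigcup I_j$, by compactness. There are at least $m$ of them, hence one in each $I_j$. The arc $Q(I')$ is thus contained in each arc $Q(I_j)$, and is therefore the image of a neighborhood of each $t_j$. By compactness again, $C$ coincides with this arc near $q$.
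\end{proof}

Around a plain point $q$ with passages $t_j$ we use \emph{straight coordinates} $(r,y)\in\R\times\R^d$. They are centered at $q$ and defined on a small box in which $C=\{y=0\}$. The times spent in the box form disjoint intervals around the $t_j$. On each of them $r\circ Q$ has a smooth inverse $\tau_j$, so that
$$Q(\tau_j(r))=(r,0),\qquad \tau_j(0)=t_j.$$
We denote by $\chi(y)$ a cutoff function with small support, equal to $1$ near $y=0$.

\section{Large potentials}\label{sec-large}

We prove Proposition \ref{prop-large}. It follows from:

\begin{prop}\label{prop-hyp}
There is an admissible potential $v$ such that the $2d$ eigenvalues of $\Phi(v)$ have pairwise distinct moduli, all different from $1$.
\end{prop}

Indeed, the coefficients of the linearized equation of $H+sv$ along $\theta$ are affine in $s$. Each function $s\mapsto D_n(\Phi(sv))$ is thus analytic on $\R$. It does not vanish at $s=1$, so its zeros are countable.

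For a plain point $q=Q(t)$, let $N_q\subset T_q^*M$ be the annihilator of $T_qC=\R\dot Q(t)$. We write the vectors tangent to $T^*M$ as $\zeta=(\xi,\pi)$, where $\xi$ is the projection to $TM$. Since $e\cdot\dot Q(t)=0$, each $e\in N_q$ defines both a vector $e^\sharp=(0,e)$ of $W_t$ and a linear form $e^\flat:(\xi,\pi)\mapsto e\cdot\xi$ on $W_t$. For plain times $t<t'$, we consider the bilinear form
$$b_t^{t'}(e,f)=f^\flat\big(\Phi_t^{t'}e^\sharp\big),\qquad e\in N_{Q(t)},\quad f\in N_{Q(t')}.$$

\begin{lem}\label{lem-twist}
There is $\delta>0$ such that, for all plain times $t<t'<t+\delta$, the form $b_t^{t'}$ is non-degenerate and, if $Q(t)=Q(t')$, satisfies $b_t^{t'}(e,e)>0$ for $e\neq0$.
\end{lem}

\begin{proof}
By compactness, it suffices to consider $t$ and $t'$ close to a given time $t_*$, plain or not. In a chart at $Q(t_*)$, the linearized equation gives
$$b_t^{t'}(e,f)=(t'-t)\,f\cdot\big(\partial^2_{pp}H(\theta(t_*))+o(1)\big)e\qquad\text{as }t,t'\to t_*.$$
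The hyperplanes $N_{Q(t)}$ and $N_{Q(t')}$ have a common limit. It is the annihilator of $\dot Q(t_*)$ or, if this vector is zero, of $\ddot Q(t_*)$, by \eqref{eq-acc}. Both claims follow, since $\partial^2_{pp}H$ is positive definite on this limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-hyp}]
We first choose the positions and the directions of the kicks. By Lemma \ref{lem-plain}, there is a finite set $A$ of plain points such that consecutive times of $Q^{-1}(A)$ differ by less than $\delta$. Shifting time, we assume $Q(0)\notin A$. Let $t_1<\dots<t_m$ be \emph{all} the times of $Q^{-1}(A)$ in $]0,T[$, and set $t_{m+1}=t_1+T$ and $q_j=Q(t_j)$.

We claim that there are covectors $e_1^q,\dots,e_d^q\in N_q$, for $q\in A$, such that
$$\Delta_{j,k}:=\det\Big(b_{t_j}^{t_{j+1}}\big(e_\alpha^{q_j},e_\beta^{q_{j+1}}\big)\Big)_{1\leq\alpha,\beta\leq k}\neq0\qquad(1\leq j\leq m,\ 1\leq k\leq d).$$
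These are finitely many polynomials on the vector space $\prod_{q\in A}(N_q)^d$, so it is enough to see that none of them vanishes identically. This follows from Lemma \ref{lem-twist}. If $q_j\neq q_{j+1}$, we take bases at these two points which are dual for $b_{t_j}^{t_{j+1}}$. If $q_j=q_{j+1}$, any basis works, because a matrix with positive definite symmetric part is invertible.

Next we construct the potential. Let $\rho_\epsilon\geq0$ be a smooth function of integral one supported in $[-\epsilon,\epsilon]$, and fix $R>1$. We take disjoint boxes with straight coordinates around the points $q\in A$, and view the $e_i^q$ as linear functions of $y$. The potential $v_\epsilon$ given in these boxes by
$$v_\epsilon(r,y)=-\frac12\,\rho_\epsilon(r)\chi(y)\sum_{i=1}^dR^{d+1-i}\,(e_i^q\cdot y)^2,$$
and by zero elsewhere, is admissible. Near $t_j$, the linearized equation of $H+v_\epsilon$ is
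$$\dot\zeta=\big(dV_H(\theta(t))+\rho_\epsilon(r\circ Q(t))\,S_j\big)\zeta,\qquad S_j\zeta=\sum_{i=1}^dR^{d+1-i}\,(e_i^{q_j})^\flat(\zeta)\,(e_i^{q_j})^\sharp,$$
where $S_j$ is a constant matrix and $S_j^2=0$. The factor $\rho_\epsilon(r\circ Q(t))$ is supported in an interval of length $O(\epsilon)$, and its integral tends to $a_j:=|\tau_j'(0)|>0$. If $h(t)$ is its primitive vanishing at the start of this interval, then $\exp(-h(t)S_j)\zeta(t)$ solves a linear equation with coefficients bounded independently of $\epsilon$. The resolvent across the interval thus tends to $K_j=\exp(a_jS_j)=I+a_jS_j$. Hence, as $\epsilon\to0$, the return map $\Phi(v_\epsilon)$ tends to a conjugate of the symplectic map
$$\Psi_R=\Phi_{t_m}^{t_{m+1}}K_m\cdots\Phi_{t_2}^{t_3}K_2\,\Phi_{t_1}^{t_2}K_1$$
of $W_{t_1}$. The desired property being open, it remains to prove it for $\Psi_R$ with $R$ large.

Fix $1\leq k\leq d$ and set $\nu_k=d+(d-1)+\dots+(d+1-k)$. In a non-zero term of the expansion of $K_j\zeta_1\wedge\dots\wedge K_j\zeta_k$, each vector $(e_i^{q_j})^\sharp$ occurs at most once. The power of $R$ is thus at most $\nu_k$, with equality only when the indices which occur are $1,\dots,k$. Therefore, as $R\to\infty$,
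$$R^{-\nu_k}\Lambda^kK_j\longrightarrow a_j^k\,E_j^\flat(\cdot)\,E_j^\sharp,$$
where $E_j^\sharp=(e_1^{q_j})^\sharp\wedge\dots\wedge(e_k^{q_j})^\sharp$ and $E_j^\flat=(e_1^{q_j})^\flat\wedge\dots\wedge(e_k^{q_j})^\flat$. Since
$$E_{j+1}^\flat\big(\Lambda^k\Phi_{t_j}^{t_{j+1}}E_j^\sharp\big)=\Delta_{j,k},$$
the map $R^{-m\nu_k}\Lambda^k\Psi_R$ converges to a map of rank one with trace $\gamma_k=\prod_ja_j^k\Delta_{j,k}\neq0$.

Order the eigenvalues $\lambda_1,\dots,\lambda_{2d}$ of $\Psi_R$ by decreasing modulus. The spectral radius of $\Lambda^k\Psi_R$ is $|\lambda_1\cdots\lambda_k|$, which is thus equivalent to $|\gamma_k|R^{m\nu_k}$. With $\gamma_0=1$, we obtain
$$|\lambda_k|\sim|\gamma_k/\gamma_{k-1}|\,R^{m(d+1-k)},\qquad 1\leq k\leq d.$$
So $|\lambda_1|>\dots>|\lambda_d|>1$ for large $R$. The other $d$ eigenvalues are the inverses of these, since $\Psi_R$ is symplectic.
\end{proof}

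\section{Equations for periodic orbits}\label{sec-eq}

We prove Proposition \ref{prop-eq}. Fix a countable atlas of $M$ which is stable under permutations of the coordinates and under rational translations. Given one of its charts $(q_0,q_*)\in\R\times\R^d$, let $\Omega\subset T^*M$ be the open set of points above this chart where $\partial_{p_0}H\neq0$. The map
$$\ell=\big(q_0,\ q_*,\ \partial_{p_*}H/\partial_{p_0}H\big):\Omega\to\R^{2d+1}$$
records the position and the tangent line of the projected orbit, whatever the potential. For $m\geq1$ and $z=(x,t_1,\dots,t_m)\in\Omega\times\,]0,\infty[^m$, we set $T=t_m$, $x_j=\varphi(t_j,x,u)$, and
$$F(z,u)=\Big((H+u)(x),\ q_0(x),\ x_m-x,\ \big(\ell(x_j)-\ell(x)\big)_{1\leq j\leq m}\Big).$$
This is a smooth family on the open set where all the $x_j$ exist and belong to $\Omega$. There are countably many such families, and the first property of Proposition \ref{prop-eq} is immediate.

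We call a zero of $F(\cdot,u)$ \emph{complete} if, for the orbit $\theta=(Q,P)$ starting at $x$, the point $Q(0)$ is plain and $t_1<\dots<t_m=T$ is the full list of passages at this point.

Each periodic orbit of energy zero comes from a complete zero. Indeed, by Lemma \ref{lem-plain} there is an interval of plain times on which some coordinate of $Q$ has non-zero derivative. This coordinate takes a rational value there. After shifting time and changing the chart, we thus have $Q(0)$ plain, $q_0(x)=0$ and $x\in\Omega$. All passages at $Q(0)$ are tangent to $C$, so $x_j\in\Omega$ and $\ell(x_j)=\ell(x)$.

In view of Lemma \ref{lem-sard}, the second property of Proposition \ref{prop-eq} now follows from:

\begin{lem}
If, at a complete zero, the image of $\partial_zF$ contains $\partial_uF\cdot v$ for all $v$, then $\partial_zF$ is injective.
\end{lem}

\begin{proof}
Let $(\zeta_0,\sigma_1,\dots,\sigma_m)$ be in the kernel of $\partial_zF$. Set $\zeta(t)=\partial_x\varphi(t,x,u)\cdot\zeta_0$, and let $\xi(t)$ be its projection to $TM$. The first and third components of $F$ give
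\begin{equation}\label{eq-per}
d(H+u)\cdot\zeta(0)=0,\qquad \zeta(T)-\zeta(0)\in\R\dot\theta(0).
\end{equation}
Let $v$ be a potential vanishing on $C$. By hypothesis, $\partial_uF\cdot v$ can be compensated by a variation of $z$. Since $v(Q(0))=0$, this gives a vector $w_0$ such that
$$w(t)=\partial_x\varphi(t,x,u)\cdot w_0+\partial_u\varphi(t,x,u)\cdot v$$
also satisfies \eqref{eq-per}. As $\omega(\dot\theta,\cdot)=d(H+u)$, the function $\omega(w,\zeta)$ takes the same value at $0$ and at $T$. In canonical coordinates we have $\dot\zeta=dV_{H+u}\,\zeta$ and $\dot w=dV_{H+u}\,w+V_v$, so the derivative of this function is $\omega(V_v,\zeta)=dv\cdot\xi$. We obtain the classical relation (compare \cite[Lemma 2]{An})
\begin{equation}\label{eq-orth}
\int_0^Tdv_{Q(t)}\cdot\xi(t)\,dt=0.
\end{equation}
The integrand is $T$-periodic, because $\xi(t+T)-\xi(t)$ is a multiple of $\dot Q(t)$.

Near $Q(0)$, the curve $C$ is a graph $q_*=g(q_0)$. We use the straight coordinates $r=q_0$, $y=q_*-g(q_0)$, and denote by $\eta_j(r)=dy\cdot\xi(\tau_j(r))\in\R^d$ the normal displacement of the $j$-th branch. Applying \eqref{eq-orth} to $v=\chi(y)\,\beta(r)\cdot y$, where $\beta$ is an arbitrary smooth map supported near $0$, we get
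\begin{equation}\label{eq-sum}
\sum_{j=1}^m|\tau_j'(r)|\,\eta_j(r)=0\qquad\text{for $r$ near }0.
\end{equation}

We now use the last components of $F$. The position $y$ and the slope $\dot y/\dot r$ are smooth functions of $\ell$, so their first variations at $x_j$ and at $x$ are equal. These functions vanish along each branch of the orbit. Their variations at $x_j$ thus do not involve $\sigma_j$, and are equal to $\eta_j(0)$ and $\eta_j'(0)$. In other words, for all $j$,
$$\eta_j(0)=dy\cdot\xi(0),\qquad \eta_j'(0)=dy\cdot\dot\xi(0)/\dot r(0).$$
The weights in \eqref{eq-sum} are positive. Evaluating this identity at $r=0$ gives $dy\cdot\xi(0)=0$, and differentiating it then gives $dy\cdot\dot\xi(0)=0$.

The second component of $F$ gives $dr\cdot\xi(0)=0$, so $\xi(0)=0$ and $\zeta_0=(0,e)$ is vertical. By \eqref{eq-per}, $e\cdot\dot Q(0)=0$. On the other hand, we have just seen that $\dot\xi(0)=\partial^2_{pp}H(x)\,e$ is a multiple of $\dot Q(0)$. Hence $e\cdot\partial^2_{pp}H(x)\,e=0$, and $\zeta_0=0$ by convexity. Finally, the $q_0$ component of the equation $\ell(x_j)=\ell(x)$ linearizes to $\sigma_j\,\dot r(t_j)=0$, so all the $\sigma_j$ vanish.
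\end{proof}

\appendix

\section{A soft transversality Lemma}

We prove Lemma \ref{lem-sard}. It is a version of parametric transversality without a surjectivity assumption, in the spirit of Mather \cite{Ma}, see also \cite{Ic}.

Let $Z_k$ be the set of zeros $(z,u)$ of $F$ at which $\partial_zF$ has rank $k$ and the conclusion fails. By separability, it is enough to show that each point of $Z_k$ has a neighborhood in $Z_k$ whose projection to $C^\infty(M)$ is nowhere dense.

At such a point, choose $v$ such that $(\partial_zF,\partial_uF\cdot v)$ has rank $k+1$. Composing $F$ with a suitable linear map to $\R^{k+1}$, we get a smooth family $G$ such that $(\partial_zG,\partial_uG\cdot v)$ is onto at this point, hence on an open neighborhood $\mathcal O$ of it. Let $K\times U\subset\mathcal O$ be a smaller neighborhood, with $K$ compact and $U$ open. The set
$$B=\{u\in U:\ G(\cdot,u)\text{ has a zero in $K$ at which $\partial_zG$ is not onto}\}$$
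is closed in $U$ and contains the projection of $Z_k\cap(K\times U)$.

Given $u\in U$, the pairs $(z,s)$ such that $(z,u+sv)\in\mathcal O$ and $G(z,u+sv)=0$ form a smooth finite-dimensional manifold. By Sard's theorem, the function $s$ on this manifold has arbitrarily small regular values. At a regular point, $\partial_uG\cdot v$ lies in the image of $\partial_zG$, which is therefore onto. So $u+sv\notin B$ for these values of $s$, and $B$ is nowhere dense. \qed

\end{document}
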